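\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}

\title[Unbounded rank jumps on elliptic surfaces]{Unbounded rank jumps on elliptic surfaces with a torsion section and rational singular fibers}
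\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Elliptic fibrations, K3 surfaces, Mordell--Weil rank, Heegner points.}

\begin{abstract}
Consider an elliptic fibration over $\PP^1_{\Q}$ whose singular fibers lie over rational points and which has a non-zero torsion section over $\overline{\Q}$. We prove that for every $N$ there is a number field over which the Mordell--Weil rank jumps by at least $N$ on a non-thin set of fibers. In fact, on one such set the rank is bounded below, uniformly in the fiber, by a linear function of the degree along a fixed tower of ring class fields. The result is unconditional and applies to rational, K3 and properly elliptic surfaces. Under Schinzel's hypothesis, arbitrarily large jumps occur on infinitely many fibers wherever the singular fibers lie.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that, for a class of elliptic surfaces which contains the Legendre family and K3 surfaces, the rank jumps which occur infinitely often over a number field are not bounded in terms of the surface.

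Let $\cE:X\ra\PP^1$ be an elliptic fibration over a number field $L$. By Silverman's specialization theorem \cite{Si83}, all but finitely many fibers over $\PP^1(L)$ have rank at least the generic rank. One wants to know by how much, and how often, the rank exceeds this value. Since $\cE$ has finite Mordell--Weil rank over $\overline{\Q}$, the question remains a serious one if $L$ may be enlarged. A single fiber acquires new points over a suitable extension for trivial reasons. The difficulty is to find one field which works for infinitely many fibers.

We consider fibrations defined over $\Q$ such that:
\begin{itemize}
\item[a)] there is a non-zero torsion section over $\overline{\Q}$;
\item[b)] every singular fiber lies over a point of $\PP^1(\Q)$.
\end{itemize}
For each of them we find an imaginary quadratic field, a prime $c$ and a non-thin set $\cT\subset\PP^1(\Q)$ such that the fibers $E_t$ satisfy
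$$\rk E_t(H_n)\geq c^{n-1}-1\qquad\mbox{for all }t\in\cT\mbox{ and all }n\geq 1.$$
Here $H_n$ is the ring class field of conductor $c^n$, whose degree is a constant times $c^{n-1}$. There is no restriction on the Euler number of $X$, and $\cE$ may be isotrivial or not.

Most unconditional results on rank jumps come from base change along multisections of genus 0 or 1, a method which goes back to N\'eron. For large classes of rational elliptic surfaces it gives jumps by 2 on infinitely many fibers \cite{Sa}, and on a non-thin set of fibers \cite{LS}. For certain rational elliptic surfaces with a non-reduced fiber it gives jumps by 3 on a non-thin set \cite{DS}. On a K3 surface the multisections are typically supplied by other elliptic fibrations, such as those classified by Garbagnati and Salgado in \cite{GS1}; see \cite{GS2} for rank jumps in this setting. Successive base changes raise the genus of the base, so the method stops after a few steps. To our knowledge, arbitrarily large jumps were not known for any non-isotrivial elliptic surface.

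Number fields over which infinitely many elliptic curves have rank proportional to the degree are constructed in \cite[Section 12.4]{PPVW}, in one case by means of Heegner points. Those curves are not required to be fibers of a given non-isotrivial fibration. Under condition b), the Green--Tao--Ziegler theorem controls the bad primes of many fibers. It was brought into the arithmetic of fibrations in \cite{HSW}, and it has been combined with descent in \cite{KP}, \cite{Zy} and \cite{CTS}. We use it for the same purpose, but we perform no descent.

Our points are Heegner points. For one elliptic curve, their non-triviality in a tower is the theorem of Cornut and Vatsal \cite{Co}, \cite{Va}; see also \cite{NS}. The level at which they become non-torsion in these results depends on the curve, while the conductors of our fibers are unbounded. We obtain uniformity from an idea of Kriz and Li \cite[Theorem 1.8]{KL}: curves which are congruent modulo $p$ have Heegner points whose $p$-adic logarithms are congruent, up to Euler factors. Related congruences in Iwasawa theory are studied in \cite{HL} and \cite{Ng}. Condition a) makes all the rational fibers congruent. We show that their Heegner points are then governed by a single non-constant function on a modular curve in characteristic $p$. The degree of this function takes over the role of the degrees of the modular parametrizations.

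The main result, Theorem \ref{theorem: main}, is stated in Section \ref{sec: main}, where it is reduced to two statements. The first is a rank bound which is uniform over congruent curves, and it occupies Sections \ref{sec: modular} and \ref{sec: points}. The second provides the set $\cT$ and is proved in Section \ref{sec: fibers}. Section \ref{sec: equations} gives explicit surfaces and an explicit tower. In Section \ref{sec: Schinzel} we drop condition b), at the price of assuming Schinzel's hypothesis. We do not know how to drop condition a), and we make no claim about unboundedness of ranks over a fixed field.

\section*{Basic definitions}

\begin{definition}
An elliptic fibration over $\Q$ is a relatively minimal genus one fibration $\cE:X\ra\PP^1$ on a smooth projective surface, with a section and at least one singular fiber, where $X$, $\cE$ and the section are defined over $\Q$.
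\end{definition}

We write $E_t$ for the fiber over $t$ and $MW(\cE)$ for the group of sections over $\overline{\Q}$. This group is finitely generated, and its rank bounds the generic rank over every number field.

Thin sets are understood in the sense of \cite[Chapter 3]{Se}. A thin subset of $\PP^1(\Q)$ has $O(T)$ points of height at most $T$, and for a number field $L$ a thin subset of $\PP^1(L)$ meets $\PP^1(\Q)$ in a thin set \cite[Sections 3.2 and 3.4]{Se}.

For an elliptic curve $E$ over $\Q$ we write $L(E,s)=\sum a_n(E)n^{-s}$.

\begin{definition}
Let $p$ be a prime. Two elliptic curves $E$ and $E_0$ over $\Q$ are $p$-congruent if $a_\ell(E)\equiv a_\ell(E_0) \bmod p$ for every prime $\ell\neq p$ at which both have good reduction.
\end{definition}

Let $K$ be an imaginary quadratic field. If $H$ is the ring class field of an order $\cO\subset K$, we identify $\Gal(H/K)$ with $\Pic(\cO)$ by the Artin map. If $\cO$ has conductor $f$, there is an exact sequence \cite[Section 7]{Cox}
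\begin{equation}\label{eq: Pic}
1\ra (\cO_K/f)^*\big/\big((\Z/f)^*\cdot\cO_K^*\big)\ra\Pic(\cO)\ra\Pic(\cO_K)\ra 1.
\end{equation}
Let $c\geq5$ be a prime which divides neither the class number $h_K$ nor the discriminant $D_K$, and let $H_n$ be the ring class field of conductor $c^n$, for $n\geq1$. By \eqref{eq: Pic}, we have $[H_n:H_1]=c^{n-1}$, and the Sylow $c$-subgroup $C_n$ of $\Gal(H_n/K)$ is cyclic of order $c^{n-1}$. In particular $H_2$ contains a unique extension $K_c$ of $K$ of degree $c$, and $K_c$ is Galois over $\Q$.

\begin{definition}
A prime $\ell\neq c$ is $(K,c)$-admissible if it splits in $K$ but does not split completely in $K_c$.
\end{definition}

If $\ell$ is admissible and $\fl$ is a prime of $K$ above it, the Frobenius element of $\fl$ generates $\Gal(K_c/K)$. Hence its component in $C_n$ generates $C_n$, for every $n$.

\section{Torsion sections and rank jumps}\label{sec: main}

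The fibrations which we treat unconditionally are the following.

\begin{ass}\label{ass}
The map $\cE:X\ra\PP^1$ is an elliptic fibration over $\Q$, the group $MW(\cE)$ has an element of prime order $p$, and all the singular fibers lie over points of $\PP^1(\Q)$. We denote by $s$ the number of singular fibers.
\end{ass}

The torsion section is used only through the next statement.

\begin{proposition}\label{prop: congruent}
Let $\cE$ be an elliptic fibration over $\Q$ such that $MW(\cE)$ has an element of prime order $p$. Then any two smooth fibers over points of $\PP^1(\Q)$ are $p$-congruent.
\end{proposition}
\begin{proof}
Let $B\subset\PP^1_{\Q}$ be the locus of smooth fibers, and consider the representation of $\pi_1(B)$ on the $p$-torsion of the generic fiber. The normal subgroup $\pi_1(B_{\overline{\Q}})$ fixes a non-zero vector and acts with determinant 1, so its image is a $p$-group. A normal $p$-subgroup acts trivially on every simple module in characteristic $p$. Thus the semisimplification factors through a representation $\rho$ of $\Gal(\overline{\Q}/\Q)$. For $t\in B(\Q)$, the Galois module $E_t[p]$ is obtained by composing with a section of $\pi_1(B)\ra\Gal(\overline{\Q}/\Q)$. So it has the same traces as $\rho$, whatever $t$ is.
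\end{proof}

\begin{theorem}\label{theorem: main}
Let $\cE$ be as in Assumption \ref{ass}. There exist an imaginary quadratic field $K$, a prime $c$ and a set $\cT\subset\PP^1(\Q)$ of points with smooth fiber such that, if $H_n$ is the ring class field of $K$ of conductor $c^n$, the following hold:
\begin{itemize}
\item[i)] $\rk E_t(H_n)\geq c^{n-1}-1=[H_n:H_1]-1$ for every $t\in\cT$ and every $n\geq1$;
\item[ii)] for large $T$, the set $\cT$ has $\gg T^2/(\log T)^s$ points of height at most $T$;
\item[iii)] for every $N$ there is an $n$ such that, for every number field $L\supset H_n$, the set
$$\{t\in\PP^1(L):\ \rk E_t(L)\geq \rk MW(\cE)+N\}$$
is not thin.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{prop: fibers} provides a smooth rational fiber $E_0$, a finite set $S$ containing $p$ and the bad primes of $E_0$, and a field $K$ in which the primes of $S$ split. For every large prime $c$ it also provides a set $\cT$ satisfying ii), such that for $t\in\cT$ the bad primes of $E_t$ outside $S$ are $(K,c)$-admissible. These fibers are $p$-congruent to $E_0$ by Proposition \ref{prop: congruent}. We take $c$ so large that Theorem \ref{theorem: uniform} applies too, and we obtain i).

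By ii), the set $\cT$ is not thin in $\PP^1(\Q)$, so it is not thin in $\PP^1(L)$. Hence iii) holds as soon as $c^{n-1}>\rk MW(\cE)+N$.
\end{proof}

\section{Modular parametrizations modulo $p$}\label{sec: modular}

In this section we express the logarithm of a modular parametrization, modulo $p$, as an algebraic function. This is a pointwise form of the congruence of \cite{KL}. Our proof uses N\'eron models in place of Coleman integration, and it allows $p=2$ and any reduction at $p$.

Let $\Sigma$ be a finite set of primes containing $p$, and put $M_\Sigma=\prod_{\ell\in\Sigma}\ell^{10}$. The curve $X_0(M_\Sigma)$ parametrizes pairs $(A,C)$, where $C$ is a cyclic subgroup of order $M_\Sigma$ of an elliptic curve $A$. The cusp $\infty$ corresponds to the Tate curve $(\mathbb{G}_m/q^{\Z},\mu_{M_\Sigma})$.

We use the following facts about the Katz--Mazur model of this curve, which is proper over $\Z_p$; see \cite[Chapters 10 and 13]{KM} and \cite[Section III.1]{GZ}. Let $U_\Sigma$ be the subset of the special fiber formed by $\infty$ and by the pairs $(A,C)$ such that $A$ is ordinary and the $p$-part of $C$ is connected.
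\begin{itemize}
\item The set $U_\Sigma$ is open in the special fiber, and the model is smooth over $\Z_p$ along it. Forgetting the $p$-part of $C$ identifies $U_\Sigma$ with an open subset of the geometrically irreducible curve $X_0(M_\Sigma/p^{10})_{\F_p}$.
\item The completed local ring of the model at $\infty\in U_\Sigma$ is $\Z_p[[q]]$.
\end{itemize}
We denote by $\cY_\Sigma$ the union of the generic fiber and of $U_\Sigma$. It is a smooth scheme over $\Z_p$ with special fiber $U_\Sigma$. Since $U_\Sigma$ is integral, a function on it is determined by its $q$-expansion.

\begin{proposition}\label{prop: Phi}
Let $E$ be an elliptic curve over $\Q$ with good reduction outside $\Sigma$, and let $\log_E$ be the formal logarithm of a minimal Weierstrass equation. There exist a morphism $\psi:X_0(M_\Sigma)\ra E$ over $\Q$, an integer $m\neq0$ and a regular function $\Phi_{E,\Sigma}$ on $U_\Sigma$ such that:
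\begin{itemize}
\item[i)] the $q$-expansion of $\Phi_{E,\Sigma}$ is the reduction modulo $p$ of
$$F_{E,\Sigma}=\sum_{(n,M_\Sigma)=1}\frac{a_n(E)}{n}\,q^n\in\Z_p[[q]];$$
\item[ii)] if $R$ is the ring of integers of a finite extension of $\Q_p$ and $x\in\cY_\Sigma(R)$ has reduction $\bar x$, then $\psi(x)$ lies in the formal group of $E$, and $m^{-1}\log_E\psi(x)$ is an element of $R$ which reduces to $\Phi_{E,\Sigma}(\bar x)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $N_E$ be the conductor of $E$, let $\omega$ be the N\'eron differential, and put $f=\sum a_n(E)q^n$. By modularity \cite{BCDT} there is a morphism $\varphi:X_0(N_E)\ra E$ over $\Q$ such that $\varphi(\infty)=O$ and $\varphi^*\omega=\kappa f\,dq/q$, with $\kappa\in\Q^*$.

Put $D=\prod_{\ell\in\Sigma}\ell^2$. The product of the inverses of the Euler factors of $L(E,s)$ at the primes of $\Sigma$ has the form $\sum_{d\mid D}b_d\,d^{-s}$ with $b_d\in\Z$. Therefore
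$$\sum_{d\mid D}b_d\,f(q^d)=\sum_{(n,M_\Sigma)=1}a_n(E)q^n.$$
The exponents in $N_E$ are at most 8, so $DN_E$ divides $M_\Sigma$. For $d\mid D$ we thus have the degeneracy map $\pi_d:X_0(M_\Sigma)\ra X_0(N_E)$, given by $q\mapsto q^d$. It pulls $f\,dq/q$ back to $d\cdot f(q^d)\,dq/q$. Choose an integer $k\neq0$ such that $m:=kD\kappa$ lies in $p^2\Z$, and define, by the group law of $E$,
$$\psi=\sum_{d\mid D}\frac{kDb_d}{d}\,(\varphi\circ\pi_d).$$
Then $\psi(\infty)=O$ and $\psi^*\omega=m\,dF$, where $F=F_{E,\Sigma}$.

Let $z$ be the usual parameter of the formal group. We have $\log_E(z)=\sum \alpha_nz^n/n$ and $\exp_E(z)=\sum \beta_nz^n/n!$, with $\alpha_n,\beta_n\in\Z_p$ and $\alpha_1=\beta_1=1$ \cite[Proposition IV.5.5]{Si}. Since $p^2$ divides $m$, the numbers $m^{n-1}/n!$ lie in $p\Z_p$ for $n\geq2$. Hence the expansion of $z\circ\psi$ at $\infty$ is
\begin{equation}\label{eq: expansion}
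z\circ\psi=\exp_E(mF)\in m\big(F+p\Z_p[[q]]\big).
\end{equation}

As $\cY_\Sigma$ is smooth, $\psi$ extends to a morphism from $\cY_\Sigma$ to the N\'eron model of $E$ over $\Z_p$. By \eqref{eq: expansion}, this morphism contracts the formal neighborhood of $\infty$ in $U_\Sigma$ to the origin. It therefore contracts all of $U_\Sigma$ to the origin, and $z\circ\psi$ is regular on an open neighborhood $W$ of $U_\Sigma$ in $\cY_\Sigma$.

A regular function on $W$ whose $q$-expansion is divisible by $p$ vanishes on $U_\Sigma$, so it is $p$ times a regular function. Applying this repeatedly, we see from \eqref{eq: expansion} that $h=m^{-1}(z\circ\psi)$ is regular on $W$, and that $\Phi_{E,\Sigma}:=h_{|U_\Sigma}$ satisfies i).

Finally, let $x\in\cY_\Sigma(R)$. The point $\psi(x)$ reduces to the origin and has parameter $mh(x)$, with $h(x)\in R$. So $\log_E\psi(x)\in m(h(x)+pR)$, which proves ii).
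\end{proof}

The expansion of $\Phi_{E,\Sigma}$ begins with $q$, so this function is not constant.

\begin{definition}\label{def: delta}
Let $S$ be a finite set of primes containing $p$, and let $E_0$ be an elliptic curve over $\Q$ with good reduction outside $S$. We denote by $\delta=\delta(E_0,p,S)$ the degree of the rational function $\Phi_{E_0,S}$.
\end{definition}

\section{Construction of points over ring class fields}\label{sec: points}

Throughout this section we fix $p$, $S$, $E_0$ and $\delta$ as in Definition \ref{def: delta}, and an imaginary quadratic field $K$ in which all the primes of $S$ split. We evaluate the functions of Section \ref{sec: modular} at CM points. A finite abelian group $G$ acts on the functions $u:G\ra\overline{\F}_p$ by $(gu)(\fa)=u(g^{-1}\fa)$.

\begin{proposition}\label{prop: u and w}
Let $E$ be $p$-congruent to $E_0$, let $\ell_1,\ldots,\ell_k$ be its bad primes outside $S$, and suppose that they split in $K$. Let $\cO\subset K$ be an order whose conductor is prime to the elements of $\Sigma=S\cup\{\ell_1,\ldots,\ell_k\}$. Let $H$ be its ring class field, put $G=\Pic(\cO)$, and let $\tau_i\in G$ be the class of a prime $\fl_i$ above $\ell_i$. There exist functions $u,w:G\ra\overline{\F}_p$ and polynomials $Q_i$ of degree 2 over $\F_p$ such that:
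\begin{itemize}
\item[i)] $u$ takes each value at most $\delta$ times;
\item[ii)] $w=Q_1(\tau_1)\cdots Q_k(\tau_k)\,u$;
\item[iii)] if $g\in G$ acts trivially on $E(H)\otimes\Q$, then $gw=w$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix embeddings of $\overline{\Q}$ in $\C$ and in $\overline{\Q}_p$. For each $\ell\in\Sigma$ choose a prime $\fl$ of $\cO$ above $\ell$. Above $\ell_i$ we take $\fl_i$, and above $p$ we take the prime $\mathfrak{p}$ defined by the $p$-adic embedding. Put $\mathfrak{m}_\Sigma=\prod_{\ell\in\Sigma}\fl^{10}$, so that $\cO/\mathfrak{m}_\Sigma\simeq\Z/M_\Sigma\Z$. For $\fa\in G$ we have the Heegner point
$$x^\Sigma_{\fa}=(\C/\fa,\ \mathfrak{m}_\Sigma^{-1}\fa/\fa)\in X_0(M_\Sigma)(H).$$
The points $x^S_{\fa}$ are defined in the same way. An element $g\in G$ sends $x^\Sigma_{\fa}$ to $x^\Sigma_{g^{-1}\fa}$, see \cite{Gr}.

The prime $p$ splits in $K$ and does not divide the conductor. By Deuring's theorems \cite[Chapter 13, Section 4]{La}, the curves $\C/\fa$ have potentially good ordinary reduction, and the reductions of their $j$-invariants are pairwise distinct. The $p$-part of the level structure is the $\mathfrak{p}^{10}$-torsion, which reduces to a connected group by the choice of $\mathfrak{p}$. So $x^\Sigma_{\fa}$ extends to an integral point of $\cY_\Sigma$, and similarly for $S$. We put
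$$u(\fa)=\Phi_{E_0,S}(\bar x^S_{\fa}),\qquad w(\fa)=\Phi_{E,\Sigma}(\bar x^\Sigma_{\fa}).$$
The points $\bar x^S_{\fa}$ are pairwise distinct, and this gives i).

Let $V_d$ denote the substitution $q\mapsto q^d$, and put
$$Q_i(Z)=1-\frac{a_{\ell_i}(E_0)}{\ell_i}Z+\frac{1}{\ell_i}Z^2\in\F_p[Z].$$
Since the two curves are $p$-congruent, the Hecke relations give $a_n(E)\equiv a_n(E_0)\bmod p$ for all $n$ prime to $M_\Sigma$. Removing the Euler factors at the $\ell_i$ from the Dirichlet series $L(E_0,s+1)$, we get
$$F_{E,\Sigma}\equiv F_{E_0,\Sigma}\equiv Q_1(V_{\ell_1})\cdots Q_k(V_{\ell_k})F_{E_0,S}\mod p.$$
Let $d=\prod\ell_i^{e_i}$ with $0\leq e_i\leq2$. The operator $V_d$ is the pullback by the degeneracy map $(A,C)\mapsto(A/C[d],C[dM_S]/C[d])$. As $d$ is prime to $p$, this is a morphism $\cY_\Sigma\ra\cY_S$. Thus the congruence above is an identity between functions on $U_\Sigma$. The degeneracy map sends $x^\Sigma_{\fa}$ to $x^S_{\mathfrak{d}^{-1}\fa}$, where $\mathfrak{d}=\prod\fl_i^{e_i}$. Evaluating the identity at $\bar x^\Sigma_{\fa}$ we obtain ii).

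Let $\psi$ and $m$ be given by Proposition \ref{prop: Phi} for $E$ and $\Sigma$, and put $P_{\fa}=\psi(x^\Sigma_{\fa})\in E(H)$. Then $w(\fa)$ is the reduction of $m^{-1}\log_EP_{\fa}$. If $g$ acts trivially on $E(H)\otimes\Q$, then $P_{g^{-1}\fa}-P_{\fa}$ is a torsion point of the formal group. Its logarithm vanishes, so $w(g^{-1}\fa)=w(\fa)$. This is iii).
\end{proof}

The conditions on $c$ in the next theorem do not involve $E$.

\begin{theorem}\label{theorem: uniform}
Let $c\geq5$ be a prime such that $c\notin S$, $c>\delta$ and $c\nmid (p^2-1)h_KD_K$. Let $H_n$ be the ring class field of $K$ of conductor $c^n$. Let $E$ be any elliptic curve over $\Q$ which is $p$-congruent to $E_0$ and whose bad primes outside $S$ are $(K,c)$-admissible. Then
$$\rk E(H_n)\geq c^{n-1}-1\qquad\mbox{for all }n\geq1.$$
\end{theorem}
\begin{proof}
Let $n\geq2$ and apply Proposition \ref{prop: u and w} to the order of conductor $c^n$. Let $g$ generate $\Gal(H_n/H_{n-1})$, which is the subgroup of order $c$ of $C_n$. Since $c>\delta$, the function $u$ is not constant on the cosets of this subgroup. So $gu\neq u$.

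As $c\neq p$, the space of functions $G\ra\overline{\F}_p$ is the direct sum of its eigenspaces $\mathcal{F}_\eta$, where $\eta$ runs over the characters $C_n\ra\overline{\F}_p^{\,*}$. They are stable under $G$. There is an $\eta$ such that $\eta(g)\neq1$ and the component $u_\eta$ is non-zero.

By admissibility, $\tau_i$ is the product of a generator of $C_n$ and of an element of order prime to $c$. Hence every eigenvalue of $\tau_i$ on $\mathcal{F}_\eta$ is a root of unity of order divisible by $c$. Since $c\nmid p^2-1$, it does not lie in $\F_{p^2}$, and so it is not a root of $Q_i$. Thus each $Q_i(\tau_i)$ is invertible on $\mathcal{F}_\eta$. It follows that $w_\eta\neq0$, and so $gw\neq w$.

By Proposition \ref{prop: u and w} iii), the element $g$ acts non-trivially on $E(H_n)\otimes\Q$. Its invariants form the subspace $E(H_{n-1})\otimes\Q$. The quotient by this subspace is a non-zero rational representation of $C_n$ on which $g$ has no fixed vector. So a generator of $C_n$ acts on it with the $c^{n-1}$-th cyclotomic polynomial as minimal polynomial. We conclude that
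$$\rk E(H_n)-\rk E(H_{n-1})\geq c^{n-1}-c^{n-2},$$
and the theorem follows by summing these inequalities.
\end{proof}

\section{Fibers with admissible bad primes}\label{sec: fibers}

We now construct the set $\cT$. Admissibility is not a congruence condition, so we cannot impose it directly in the following theorem. We obtain it from a second moment estimate.

\begin{theorem}[Green, Tao, Ziegler \cite{GT1}, \cite{GT2}, \cite{GTZ}]\label{theorem: GTZ}
Let $\Lambda_1,\ldots,\Lambda_k:\Z^d\ra\Z$ be affine linear forms whose linear parts are non-zero and pairwise non-proportional. There is a constant $\kappa\geq0$ such that the number of $x\in\Z^d\cap[-T,T]^d$ for which all the $\Lambda_i(x)$ are positive primes is $(\kappa+o(1))T^d/(\log T)^k$. One has $\kappa>0$ if the linear parts are simultaneously positive at some point and no prime divides all the values of $\prod\Lambda_i$.
\end{theorem}

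\begin{proposition}\label{prop: fibers}
Let $\cE$ be as in Assumption \ref{ass}. There exist a smooth fiber $E_0$ over a rational point, a finite set $S$ containing $p$ and the bad primes of $E_0$, and an imaginary quadratic field $K$ in which the primes of $S$ split, with the following property. For every sufficiently large prime $c$, the set $\cT$ of the $t\in\PP^1(\Q)$ such that $E_t$ is smooth and its bad primes outside $S$ are $(K,c)$-admissible has $\gg T^2/(\log T)^s$ points of height at most $T$, for large $T$.
\end{proposition}
\begin{proof}
Take a Weierstrass equation $y^2=x^3+A(a,b)x+B(a,b)$ which is minimal at every point of $\PP^1$, where $A$ and $B$ are binary forms with integer coefficients. By assumption its discriminant is $\Delta_0\prod_{i=1}^s\lambda_i^{e_i}$, where $\Delta_0$ is a non-zero integer and the $\lambda_i$ are primitive, pairwise non-proportional linear forms over $\Z$. We have $s\geq2$, as for every elliptic fibration over $\PP^1$ in characteristic 0.

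Fix $(a_0,b_0)\in\Z^2$ at which no $\lambda_i$ vanishes, and choose the signs of the $\lambda_i$ so that $d_i=\lambda_i(a_0,b_0)$ is positive. Let $E_0$ be the fiber over $(a_0:b_0)$, and let $S$ be the set of prime divisors of $p\Delta_0\prod d_i$. Let $K$ be any imaginary quadratic field in which the primes of $S$ split. Put $M=|D_K|\prod d_i$, and for $x\in\Z^2$ put
$$(a,b)=(a_0,b_0)+Mx,\qquad \Lambda_i(x)=\frac{\lambda_i(a,b)}{d_i}=1+\frac{M}{d_i}\lambda_i(x).$$
Let $\mathcal{P}(T)$ be the set of $x\in\Z^2\cap[-T,T]^2$ for which all the $\Lambda_i(x)$ are prime. For such an $x$, the bad primes of $E_{(a:b)}$ outside $S$ are among the $\Lambda_i(x)$. These are congruent to 1 modulo $D_K$, so they split in $K$.

The constants $\kappa_1,\ldots,\kappa_4$ below are positive and independent of $c$. We have $\Lambda_i(0)=1$, and the linear parts are positive at $(a_0,b_0)$. So Theorem \ref{theorem: GTZ} gives
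\begin{equation}\label{eq: first moment}
\#\mathcal{P}(T)=(\kappa_1+o(1))\,T^2/(\log T)^s.
\end{equation}

Fix $i$, and let $n_i(\ell)$ be the number of $x\in\mathcal{P}(T)$ with $\Lambda_i(x)=\ell$. It vanishes for $\ell>\kappa_2T$. Let $v$ be a primitive vector in the kernel of $\lambda_i$. Two points with the same value of $\Lambda_i$ have the form $x$ and $x+yv$, with $y\in\Z$ and $|y|\leq2T$. Consider the $2s-1$ forms
$$\Lambda_j(x)\quad(1\leq j\leq s),\qquad\Lambda_j(x+yv)\quad(j\neq i)$$
in $(x,y)\in\Z^3$. Their linear parts are pairwise non-proportional, because $\lambda_j(v)\neq0$ for $j\neq i$. By Theorem \ref{theorem: GTZ}, for large $T$,
$$\sum_\ell n_i(\ell)^2\leq\kappa_3\,T^3/(\log T)^{2s-1}.$$

Let $\mathcal{B}$ be the set of primes $\ell\leq\kappa_2T$ which are equal to $c$ or split completely in $K_c$. For fixed $c$, Chebotarev's theorem gives $\#\mathcal{B}=(1+o(1))\kappa_2T/(2c\log T)$. By the Cauchy--Schwarz inequality,
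$$\sum_{i=1}^s\sum_{\ell\in\mathcal{B}}n_i(\ell)\leq\Big(\frac{\kappa_4}{\sqrt{c}}+o(1)\Big)\frac{T^2}{(\log T)^s}.$$
Take $c>(\kappa_4/\kappa_1)^2$ and compare with \eqref{eq: first moment}. There remain $\gg T^2/(\log T)^s$ points $x\in\mathcal{P}(T)$ for which all the $\Lambda_i(x)$ are admissible. Each of them gives a point $(a:b)\in\cT$ of height $O(T)$.

It remains to bound the repetitions. Discard the $O(T)$ points with $\Lambda_1(x)=\Lambda_2(x)$. For the others, $\gcd(a,b)$ divides $d_1\Lambda_1(x)$ and $d_2\Lambda_2(x)$, so it divides $d_1d_2$. Hence a point of $\cT$ comes from a bounded number of them.
\end{proof}

This completes the proof of Theorem \ref{theorem: main}.

\section{Equations}\label{sec: equations}

\subsection{Some surfaces}
The following fibrations satisfy Assumption \ref{ass}. Here $g\in\Q[x]$ is any separable cubic, $f$ is any non-constant product of distinct monic linear polynomials over $\Q$, and
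$$e_1=(t^2-1)(t^2-324),\quad e_2=(t^2-36)(t^2-289),\quad e_3=(t^2-100)(t^2-225).$$
$$
\begin{array}{|c|c|c|}
\hline
\mbox{equation}&p&\mbox{surface}\\
\hline
y^2=x(x-1)(x-t)&2&\mbox{rational}\\
\hline
y^2+xy+ty=x^3&3&\mbox{rational}\\
\hline
y^2=x^3-t^2(t-3)x^2+t^3x&2&\mbox{K3, }III^*+I_6^*+I_2+I_1\\
\hline
y^2=x(x-6e_1)(x-11e_2)&2&\mbox{K3, }12I_2\\
\hline
f(t)y^2=x(x-1)(x-t)&2&\mbox{properly elliptic for }\deg f\mbox{ large}\\
\hline
f(t)y^2=g(x)&2&\mbox{isotrivial, Kummer for }\deg f=3,4\\
\hline
\end{array}
$$
The discriminants in the second and third lines are $t^3(1-27t)$ and $16t^9(t-1)^2(t-4)$. For the fourth line one uses $11e_2-6e_1=5e_3$. The third line is the fibration $\cE_2$ of \cite[Section 6.1]{GS1} for $\mu_1=-3$, on the K3 surface with transcendental lattice $\langle2\rangle\oplus\langle2\rangle$. Its Mordell--Weil group is $\Z/2\Z$, so all the rank given by Theorem \ref{theorem: main} is a jump.

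\subsection{An explicit tower}
For curves with a rational point of order 2 the constant $\delta$ can be taken to be 1.

\begin{proposition}
Let $K=\Q(\sqrt{-7})$ and let $H_n$ be its ring class field of conductor $5^n$, which has degree $12\cdot5^{n-1}$ over $\Q$. Let $E$ be an elliptic curve over $\Q$ with a rational point of order 2, whose odd bad primes are $(K,5)$-admissible. Then $\rk E(H_n)\geq5^{n-1}-1$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Take $p=2$ and $S=\{2\}$, and let $E_0$ be the curve $y^2=x^3-x$. The prime 2 splits in $K$. Both $E$ and $E_0$ have even $a_\ell$ at the odd primes of good reduction, so they are 2-congruent. By the Hecke relations, for odd $n$ the number $a_n(E_0)$ is odd exactly when $n$ is a square. The classical congruences for the discriminant modular form then give
$$F_{E_0,S}\equiv\sum_{k\geq0}q^{(2k+1)^2}\equiv q\prod_{n\geq1}(1-q^n)^{24}\equiv \frac1j\mod 2.$$
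Since $U_S$ is an open subset of the $j$-line, we get $\delta=1$. So Theorem \ref{theorem: uniform} applies with $c=5$.
\end{proof}

\section{Singular fibers over non-rational points}\label{sec: Schinzel}

Schinzel's hypothesis concerns irreducible polynomials $f_1,\ldots,f_s\in\Z[t]$ with positive leading coefficients. It asserts that they take simultaneously prime values at infinitely many integers, provided that no prime divides all the values of their product. It gives no information on splitting in $K_c$, so we need a variant of Theorem \ref{theorem: uniform} with congruence conditions only. This variant is unconditional.

\begin{proposition}\label{prop: congruence version}
Let $p$, $S$, $E_0$ and $\delta$ be as in Definition \ref{def: delta}. Let $\nu\equiv7\bmod 8$ be a prime such that the primes of $S$ split in $K=\Q(\sqrt{-\nu})$. Let $c\notin S$ be a prime with $c\equiv1\bmod 4\nu$, let $2^n$ be the largest power of 2 dividing $c-1$, and let $H$ be the ring class field of conductor $c$. Let $E$ be $p$-congruent to $E_0$ and have at most $s$ bad primes outside $S$. Suppose that each of them is a non-zero square modulo $\nu$ and a non-square modulo $c$. Then
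$$4\rk E(H)\geq 2^n/\delta-4s-p^2.$$
\end{proposition}
\begin{proof}
The prime $c$ and the bad primes of $E$ split in $K$, and $h_K$ is odd by genus theory. By \eqref{eq: Pic}, the group $G=\Gal(H/K)$ is the product of a cyclic group $C=\langle\gamma\rangle$ of order $2^n$ and a group $G'$ of odd order. We apply Proposition \ref{prop: u and w}. The Legendre symbol of the norm modulo $c$ is a character of $G$, and its value on $\tau_i$ is $-1$. So the component of $\tau_i$ in $C$ is a generator.

Put $r=\rk E(H)$. If a primitive $2^j$-th root of unity is an eigenvalue of $\gamma$ on $E(H)\otimes\Q$, then $2^{j-1}\leq r$. Hence $\gamma^e$ acts trivially for some power of two $e\leq2r+1$, and so $\gamma^ew=w$. We claim that $\gamma^{e'}u=u$ for some power of two $e'\leq4r+4s+p^2$.

Suppose that $p$ is odd, and let $e'$ be the larger of $e$ and the 2-part of $p^2-1$. Let $\eta$ be a character of $C$ of order greater than $e'$. Then $w_\eta=0$. The eigenvalues of $\tau_i$ on the $\eta$-eigenspace have order divisible by that of $\eta$, so they do not lie in $\F_{p^2}$. Thus each $Q_i(\tau_i)$ is invertible there, and $u_\eta=0$. This proves the claim.

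Suppose that $p=2$. Then $\overline{\F}_2[G]$ is a product of copies of the local ring $\overline{\F}_2[C]$, one for each character of $G'$. In each copy $\tau_i$ becomes $\zeta\gamma^k$, with $\zeta\in\overline{\F}_2^{\,*}$ and $k$ odd. For any scalar $\alpha$, the element $\zeta\gamma^k-\alpha$ is a unit or a unit times $\gamma-1$. So $Q_i(\tau_i)$ divides $(\gamma-1)^2$ in $\overline{\F}_2[G]$. From $(\gamma-1)^ew=(\gamma^e-1)w=0$ we deduce $(\gamma-1)^{e+2s}u=0$. The claim holds with $e'$ the smallest power of two which is at least $e+2s$.

In both cases $u$ is constant on $\langle\gamma^{e'}\rangle$, which has at least $2^n/e'$ elements. Therefore $2^n/e'\leq\delta$.
\end{proof}

\begin{theorem}
Assume Schinzel's hypothesis. Let $\cE$ be any elliptic fibration over $\Q$ such that $MW(\cE)$ has non-trivial torsion. For every $N$ there is a number field $H$ such that $\rk E_t(H)\geq N$ for infinitely many $t\in\PP^1(\Q)$.
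\end{theorem}
\begin{proof}
Let $p$ be the order of a section of prime order. Choose the coordinate so that the fiber $E_0$ over $t=0$ is smooth. Take a Weierstrass equation over $\Z[t]$ with discriminant $\Delta_0\prod_{i=1}^sf_i^{e_i}$, not vanishing at 0. Here $\Delta_0\in\Z$, and the $f_i\in\Z[t]$ are distinct non-constant irreducible polynomials with positive leading coefficients. Replace $t$ by $Mt$, where $M=\prod|f_i(0)|$, divide each $f_i$ by $|f_i(0)|$, and absorb these constants in $\Delta_0$. Now $f_i(0)=\pm1$. Let $S$ be the set of prime divisors of $p\Delta_0$.

By Weil's bound for character sums, modulo every large prime the Legendre symbols of $f_1(t),\ldots,f_s(t)$ take any prescribed signs for some $t$. Choose a large prime $\nu\equiv-1\bmod 8\prod_{\ell\in S}\ell$. Then the primes of $S$ split in $\Q(\sqrt{-\nu})$. Given $n\geq2$, choose a large prime $c\equiv1\bmod 2^n\nu$. Then choose $t_1\in\Z$ such that all the $f_i(t_1)$ are non-zero squares modulo $\nu$ and non-squares modulo $c$.

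The product of the polynomials $f_i(t_1+\nu cx)$ has no fixed prime divisor. For $\nu$ and $c$ this follows from the choice of $t_1$, and for the other primes from $f_i(0)=\pm1$. So there are infinitely many $t\equiv t_1\bmod\nu c$ for which all the $f_i(t)$ are prime. By Proposition \ref{prop: congruent}, we can apply Proposition \ref{prop: congruence version} to all these fibers, with the same field $H$. Since $\delta$, $s$ and $p$ do not depend on $n$, it suffices to take $n$ large.
\end{proof}

\end{document}
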